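\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R_\ell}
\newcommand{\EE}{\mathcal E}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vU}{\mathbf U}
\newcommand{\vg}{\mathbf g}
\newcommand{\ff}{\mathbf f}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\tvu}{\tilde{\mathbf u}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\de}{\mathfrak z}
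\newcommand{\pt}{\partial_t}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iQ}{\int_0^t\!\int_\Omega}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A critical blow-up criterion and weak-strong uniqueness with vacuum for a compressible Oldroyd--B model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the compressible Oldroyd--B model with stress diffusion in a bounded planar domain with no-slip walls. Lu and Zhang proved that a strong solution persists while the fluid density $\vr$ stays bounded. We show that it is enough to have $\vr\in L^s_tL^\infty_x$ for one exponent $s$ with $s\ge\g$ and $s>\g_*$. Here $\g$ is the adiabatic exponent, and $\g_*\ge1$ is an explicit function of the viscosity ratio, equal to $1$ for zero bulk viscosity. For $\g>\g_*$ the breakdown is therefore controlled by the time integral of the maximum of the pressure, which is invariant under the scaling of the compressible Navier--Stokes equations. We also prove weak-strong uniqueness for all $\g>1$ and all viscosities, with no lower bound on the fluid density or on the polymer number density. Consequently, a finite energy weak solution with regular data and $\vr\in L^s_tL^\infty_x$ is strong, even in the presence of vacuum.
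\end{abstract}

{\bf Keywords:} compressible Oldroyd--B model; blow-up criterion; vacuum; weak-strong uniqueness; conditional regularity.

\section{Introduction}

Barrett, Lu and S\"uli \cite{BLS} obtained a compressible Oldroyd--B model by closing a kinetic description of dilute polymer solutions. Its unknowns are the fluid density $\vr$, the velocity $\vu$, the polymer number density $\eta$ and the symmetric extra stress tensor $\TT$. In a bounded domain $\Omega\subset\R^2$ of class $C^{2,\beta}$, $0<\beta<1$, the equations are
\begin{align}
\pt\vr+\Div(\vr\vu)&=0,\label{eq1}\\
\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)+\LL\vu&=\Div\PP+\vr\ff,\label{eq2}\\
\pt\eta+\Div(\eta\vu)&=\e\Delta\eta,\label{eq3}\\
\pt\TT+\Div(\vu\,\TT)-(\nabla\vu\,\TT+\TT\,\nabla^{\rm T}\vu)&=\e\Delta\TT+\frac{k}{2\lambda}\eta\,\II-\frac1{2\lambda}\TT,\label{eq4}
\end{align}
with the boundary conditions
\begin{equation}\label{bc}
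\vu=0,\qquad \partial_{\bf n}\eta=0,\qquad\partial_{\bf n}\TT=0\qquad\text{on }\partial\Omega .
\end{equation}
Here $(\nabla\vu)_{ij}=\partial_ju_i$, the transport term in \eqref{eq4} is taken entry by entry, and
\[
\LL=-\mu\Delta-\nu\nabla\Div,\qquad p(\vr)=a\vr^\g,\qquad \PP=\TT-q(\eta)\II,\qquad q(\eta)=kL\eta+\de\eta^2 .
\]
We assume $a,\mu,\e,k,\lambda>0$, $\g>1$, $\nu,L,\de\ge0$ and $L+\de>0$. In two dimensions $\nu$ is the bulk viscosity. The force $\ff$ belongs to $L^\infty\cap W^{1,2}((0,\infty)\times\Omega)$. The choice $\eta=0$, $\TT=0$ gives the isentropic compressible Navier--Stokes equations.

The incompressible planar model with stress diffusion is globally regular, as shown by Constantin and Kliegl \cite{CK}. For \eqref{eq1}--\eqref{bc}, global finite energy weak solutions were constructed in \cite{BLS}. Lu and Zhang \cite{LZ} then proved three results. A strong solution can break down only if $\vr$ becomes unbounded. Weak and strong solutions agree if $\inf\vr_0>0$ and $\inf\eta_0>0$. Under the same lower bounds, a weak solution with regular data and bounded density is strong. Weak-strong uniqueness for a three-dimensional power-law variant was studied by Lu and Pokorn\'y \cite{LP}.

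For the compressible Navier--Stokes equations, criteria in terms of $\sup\vr$ are due to Desjardins \cite{De}, Jiang and Wang \cite{JW} and Sun and Zhang \cite{SZ} in two dimensions. Sun, Wang and Zhang \cite{SWZ} treated three dimensions for $\nu<8\mu$. In domains without boundary, criteria involving high Lebesgue norms of $\vr$ were given by Haspot \cite{Ha} and by Wen and Zhu \cite{WZ}. Lei and Xin \cite{LX} observed that the Navier--Stokes equations are invariant under
\begin{equation}\label{scaling}
(\vr,\vu)(t,x)\mapsto\big(\kappa^{\frac1\g}\vr,\ \kappa^{\frac{\g-1}{2\g}}\vu\big)\big(\kappa t,\kappa^{\frac{\g+1}{2\g}}x\big).
\end{equation}
In three dimensions, for $\nu<8\mu$, they excluded singularities with $\vr\le C(T-t)^{-\theta}$ when $\theta$ is smaller than $\frac1{\g+3}$, $\frac1{3\g}$ and a third number depending on the viscosities. They conjectured that the right threshold is $1/\g$. The norm of $L^\g_tL^\infty_x$ is invariant under \eqref{scaling}, and our main purpose is to reach this norm for the planar system \eqref{eq1}--\eqref{bc}.

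Weak-strong uniqueness for the Navier--Stokes equations was proved by Germain \cite{Ge} for weak solutions with bounded density, and by Feireisl, Jin and Novotn\'y \cite{FJN} for finite energy weak solutions when the strong solution has no vacuum. Feireisl and Novotn\'y \cite{FN} allowed vacuum for $1<\g\le2$ and $\vr_0^{\g-1}\in W^{1,r}$, $r\ge\frac{2\g}{\g-1}$. Our second purpose is to remove both lower bounds in \cite{LZ} without adding conditions of this kind.

\section{Main results}

We first recall the two notions of solution and the known results that we use. We then state the blow-up criterion, the weak-strong uniqueness theorem and their common consequence. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and
\[
\langle\LL\vu,\vv\rangle=\iO\mu\nabla\vu:\nabla\vv+\nu\Div\vu\Div\vv,\qquad
H(z)=\frac{az^\g}{\g-1},\qquad G(z)=kLz\log z+\de z^2 .
\]
The initial data are those of the strong solution theory in \cite{LZ}:
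\begin{equation}\label{data}
\begin{gathered}
0\le\vr_0\in W^{1,6},\quad \vu_0\in W^{1,2}_0\cap W^{2,2},\quad 0\le\eta_0\in W^{2,2}_{\bf n},\quad 0\le\TT_0=\TT_0^{\rm T}\in W^{2,2}_{\bf n},\\
\LL\vu_0+\nabla p(\vr_0)-\Div\big(\TT_0-q(\eta_0)\II\big)=\sqrt{\vr_0}\,\vg_0\quad\text{for some }\vg_0\in L^2 .
\end{gathered}
\end{equation}
The subscript $\bf n$ indicates the homogeneous Neumann condition.

\subsection{Finite energy weak solutions}

\begin{definition}\label{def-weak}
A quadruple $(\vr,\vu,\eta,\TT)$ with $\vr\ge0$, $\eta\ge0$, $\TT=\TT^{\rm T}\ge0$ is a finite energy weak solution in $(0,T)\times\Omega$ if it has the following properties.
\begin{itemize}
\item $\vr\in C_w([0,T];L^\g)$, $\vr\vu\in C_w([0,T];L^{\frac{2\g}{\g+1}})$, $\vr|\vu|^2\in L^\infty(0,T;L^1)$, $\vu\in L^2(0,T;W^{1,2}_0)$, and $\TT\in C_w([0,T];L^2)\cap L^2(0,T;W^{1,2})$.
\item If $\de>0$, then $\eta$ lies in the same class as $\TT$. If $\de=0$, then $\eta\in C_w([0,T];L^1)$, $\eta\log\eta\in L^\infty(0,T;L^1)$ and $\sqrt\eta\in L^2(0,T;W^{1,2})$.
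\item Equations \eqref{eq1}--\eqref{eq4}, with their initial and Neumann conditions, hold weakly for test functions in $C^\infty([0,T]\times\overline\Omega)$. For \eqref{eq2} the test functions have compact support in $x$.
\item For each $b\in C^1[0,\infty)$ that is constant for large arguments,
\[
\pt b(\vr)+\Div(b(\vr)\vu)+(\vr b'(\vr)-b(\vr))\Div\vu=0\quad\text{in }\mathcal D'((0,T)\times\Omega).
\]
\item For a.e.\ $t\in(0,T)$,
\begin{equation}\label{energy}
\begin{aligned}
&\Big[\iO\tfrac12\vr|\vu|^2+H(\vr)+G(\eta)+\tfrac12\tr\TT\Big]_0^t+\int_0^t\langle\LL\vu,\vu\rangle\\
&\quad+\iQ\Big(4\e kL|\nabla\sqrt\eta|^2+2\e\de|\nabla\eta|^2+\frac{\tr\TT}{4\lambda}\Big)\le\iQ\Big(\vr\ff\cdot\vu+\frac{k\eta}{2\lambda}\Big).
\end{aligned}
\end{equation}
\end{itemize}
\end{definition}

Such solutions exist for every $T>0$; see \cite{BLS} and \cite[Theorem 2.2]{LZ}.

\subsection{Strong solutions and blow-up criterion}

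\begin{theorem}[{\cite[Theorems 2.3 and 2.6]{LZ}}]\label{thm-known}
For data satisfying \eqref{data}, problem \eqref{eq1}--\eqref{bc} has a unique strong solution on a maximal interval $[0,T_*)$. For each $T<T_*$ it is a finite energy weak solution, and
\begin{equation}\label{strong}
\begin{gathered}
\vr\in C([0,T];W^{1,6}),\qquad(\eta,\TT)\in C([0,T];W^{2,2}_{\bf n}),\\
\vu\in C([0,T];W_0^{1,2}\cap W^{2,2})\cap L^2(0,T;W^{2,6}),\qquad\pt\vu\in L^2(0,T;W^{1,2}_0).
\end{gathered}
\end{equation}
If $T_*<\infty$, then $\vr$ is unbounded in $(0,T_*)\times\Omega$.
\end{theorem}

The regularity of $\pt\vu$ is not displayed in \cite{LZ}. It is part of the standard class in which these solutions are constructed (see \cite{CCK,FZ}), and it comes from the compatibility condition in \eqref{data}.

Let $\g_*$ be the ratio of the arithmetic to the geometric mean of $\mu$ and $\mu+\nu$:
\[
\g_*:=\frac{2\mu+\nu}{2\sqrt{\mu(\mu+\nu)}}\ge1 .
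\]
Our main result is the following.

\begin{theorem}\label{thm-crit}
Let $(\vr,\vu,\eta,\TT)$ be the strong solution of Theorem \ref{thm-known}, and let $s$ be a real number with
\begin{equation}\label{cond-s}
s\ge\g\qquad\text{and}\qquad s>\g_* .
\end{equation}
If $T_*<\infty$, then
\[
\int_0^{T_*}\|\vr(t)\|_\infty^s\,{\rm d}t=\infty .
\]
In particular, if $\g>\g_*$ and $T_*<\infty$, then
\begin{equation}\label{crit-p}
\int_0^{T_*}\|p(\vr)(t)\|_\infty\,{\rm d}t=\infty .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm-crit} improves the criterion of \cite{LZ} for all values of the parameters. The condition $\g>\g_*$ is equivalent to
\[
\nu<2\mu\sqrt{\g^2-1}\,\big(\g+\sqrt{\g^2-1}\big).
\]
It holds for every $\g>1$ if $\nu=0$, and for every $\g\ge5/3$ if $\nu<8\mu$. The theorem also shows that at a finite blow-up time
\[
\limsup_{t\to T_*}\,(T_*-t)^\theta\|\vr(t)\|_\infty=\infty\qquad\text{for all }\theta<1/\max\{\g,\g_*\}.
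\]
For $\g>\g_*$ this gives, in two dimensions, the range $\theta<1/\g$ proposed in \cite{LX}.
\end{remark}

\begin{remark}
The exponent $s=\g$ is critical for \eqref{scaling}, but we have no example showing that it cannot be lowered. When $\g\le\g_*$ we obtain every $s>\g_*$, and we do not know whether \eqref{crit-p} holds. The number $\g_*$ enters only through Lemma \ref{lem-diss}, whose range cannot be enlarged \cite{CM}. The three-dimensional question raised in \cite{LZ} is not treated here.
\end{remark}

\subsection{Weak-strong uniqueness and conditional regularity}

In the next two theorems, $\vr_0$ and $\eta_0$ may vanish.

\begin{theorem}\label{thm-ws}
Let $\g>1$, $\mu>0$, $\nu\ge0$, and let the data satisfy \eqref{data}. Every finite energy weak solution in $(0,T)\times\Omega$ coincides with the strong solution in $(0,\min\{T,T_*\})\times\Omega$.
\end{theorem}

\begin{theorem}\label{thm-reg}
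Let $(\vr,\vu,\eta,\TT)$ be a finite energy weak solution in $(0,T)\times\Omega$, $T<\infty$, with data satisfying \eqref{data}. If $\vr\in L^s(0,T;L^\infty(\Omega))$ for some $s$ satisfying \eqref{cond-s}, then $T<T_*$ and the solution is strong on $[0,T]$.
\end{theorem}

Section \ref{sec-pre} collects linear estimates, and Section \ref{sec-crit} contains the proof of Theorem \ref{thm-crit}. The main new step there is Proposition \ref{prop-level}. In Section \ref{sec-rel} we build a relative entropy that remains meaningful at vacuum. It is used in Section \ref{sec-ws} to prove Theorems \ref{thm-ws} and \ref{thm-reg}. The letters $C$ and $c$ stand for positive constants that may change between occurrences.

\section{Preliminaries}\label{sec-pre}

We denote by $\LL^{-1}$ and $\RR:=(\LL+\ell^{-2})^{-1}$, $0<\ell\le1$, the solution operators with zero Dirichlet condition on $\partial\Omega$. The following estimates are known.

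\begin{lemma}\label{lem-lame}
Let $1<r<\infty$. With constants independent of $\ell$,
\begin{gather}
\|\LL^{-1}\vg\|_{W^{2,r}}\le C\|\vg\|_r,\qquad\|\LL^{-1}\Div F\|_{W^{1,r}}\le C\|F\|_r,\label{lame}\\
\|\nabla\LL^{-1}\Div F\|_\infty\le C(1+\|F\|_\infty)\log(e+\|\nabla F\|_3),\label{log}\\
\ell^{-2}\|\RR\vg\|_r+\ell^{-1}\|\nabla\RR\vg\|_r+\|\nabla^2\RR\vg\|_r\le C\|\vg\|_r.\label{res}
\end{gather}
\end{lemma}

For \eqref{lame} and \eqref{log} see \cite{SWZ,SZ}. The latter combines the BMO estimate of \cite{Ac} with a logarithmic Sobolev inequality. Inequality \eqref{res} is the resolvent estimate for the Dirichlet problem of a strongly elliptic system; see \cite[Section 8]{DHP}. It holds on the whole range $0<\ell\le1$ because $\LL$ is positive. We need three consequences.

\begin{lemma}\label{lem-res}
Let $1<r<\infty$. With constants independent of $\ell$,
\begin{itemize}
\item[(i)] $\ell^{-2}\|\nabla\RR\vg\|_r\le C\|\nabla\vg\|_r$ for $\vg\in W_0^{1,r}$;
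\item[(ii)] $\|\nabla\RR\Div F\|_r\le C\|F\|_r$;
\item[(iii)] $\|\nabla\RR\vg\|_\infty\le C\ell\|\vg\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Cut $\vg$ off at distance $\ell$ from $\partial\Omega$ and mollify at scale $\ell/2$. By Hardy's inequality, the resulting field $\vg_\ell\in C_c^\infty(\Omega)$ satisfies
\[
\ell^{-1}\|\vg-\vg_\ell\|_r+\|\nabla\vg_\ell\|_r+\ell\|\nabla^2\vg_\ell\|_r\le C\|\nabla\vg\|_r .
\]
Since $\ell^{-2}\RR\vg=\ell^{-2}\RR(\vg-\vg_\ell)+\vg_\ell-\RR\LL\vg_\ell$, (i) follows from \eqref{res}. For (ii), write $\RR\Div F=\vg-\ell^{-2}\RR\vg$ with $\vg=\LL^{-1}\Div F$, and use (i) and \eqref{lame}.

For (iii), fix $x_0\in\Omega$ and put $\omega=\exp\big(-\theta\sqrt{1+|x-x_0|^2/\ell^2}\,\big)$, where $0<\theta<1$. The field $\vv=\omega\RR\vg$ satisfies
\[
|(\LL+\ell^{-2})\vv|\le\omega|\vg|+C\theta\big(\ell^{-1}|\nabla\vv|+\ell^{-2}|\vv|\big).
\]
For a small fixed $\theta$, \eqref{res} with $r=4$ absorbs the last term and gives
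\[
\|\nabla\vv\|_4+\ell\|\nabla^2\vv\|_4\le C\ell\|\omega\vg\|_4\le C\ell^{3/2}\|\vg\|_\infty .
\]
Hence $\|\nabla\vv\|_\infty\le C\|\nabla\vv\|_4^{1/2}\|\nabla\vv\|_{W^{1,4}}^{1/2}\le C\ell\|\vg\|_\infty$. Finally, $\nabla\vv(x_0)=e^{-\theta}\nabla\RR\vg(x_0)$.
\end{proof}

The next lemma is the strict form of the dissipativity criterion of Cialdea and Maz'ya \cite{CM}. We include the short computation.

\begin{lemma}\label{lem-diss}
Let $\alpha>2$ and $1-2/\alpha<1/\g_*$. Then, for all $\vu\in W_0^{1,2}\cap W^{2,2}$,
\[
\langle\LL\vu,|\vu|^{\alpha-2}\vu\rangle\ge c\iO|\vu|^{\alpha-2}|\nabla\vu|^2 .
\]
\end{lemma}

\begin{proof}
Put $\vv=|\vu|^{\alpha-2}\vu$ and $\vartheta=\nu/(2\mu+\nu)$. The function $\Div\vu\Div\vv-\tr(\nabla\vu\nabla\vv)$ has integral zero, so we may subtract $\mu\vartheta$ times it from the integrand of $\langle\LL\vu,\vv\rangle$. At a point where $\vu\ne0$, let $(A_{ij})$ be the matrix of $\nabla\vu$ in an orthonormal basis with first vector $\vu/|\vu|$. Then $\nabla\vv=|\vu|^{\alpha-2}{\rm diag}(\alpha-1,1)A$, and the new integrand is
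\[
|\vu|^{\alpha-2}\big[(\mu+\nu)Q(A_{11},A_{22})+\mu Q(A_{12},A_{21})\big],\qquad Q(x,y)=(\alpha-1)x^2+\alpha\vartheta xy+y^2 .
\]
The form $Q$ is positive definite if $\alpha^2\vartheta^2<4(\alpha-1)$, that is, if $(1-2/\alpha)^2<1-\vartheta^2=\g_*^{-2}$.
\end{proof}

We often use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|\phi\|_{2/(1-\theta)}\le C\|\phi\|_2^{1-\theta}\|\phi\|_{W^{1,2}}^\theta,\qquad0\le\theta<1 .
\end{equation}
Our last tool is a standard chain rule for the heat equation with an integrable source.

\begin{lemma}\label{lem-chain}
Let $y\in L^1(0,T;W^{1,1}(\Omega;\R^N))$ be a weak solution of $\pt y-\e\Delta y=g$, $\partial_{\bf n}y=0$, $y(0)\in L^2$, where $g\in L^1((0,T)\times\Omega)$. Let $\Phi\in C^2(\R^N)$ be convex, with $\Phi'$ and $\Phi''$ bounded. If $y\in L^2(0,T;W^{1,2})$, then for a.e.\ $t$
\[
\Big[\iO\Phi(y)\Big]_0^t+\e\iQ\sum_j\Phi''(y)\partial_jy\cdot\partial_jy=\iQ\Phi'(y)\cdot g .
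\]
If $N=1$, the inequality ``$\le$'' holds without the assumption $y\in L^2(0,T;W^{1,2})$.
\end{lemma}

\begin{proof}
Testing with the Neumann eigenfunctions shows that $y$ is given by Duhamel's formula, so $y\in C([0,T];L^1)$. If $y\in L^2(0,T;W^{1,2})$, test the equation for the Steklov average $y^h$ with the bounded function $\Phi'(y^h)\in L^2_tW^{1,2}_x$, and let $h\to0$. If $N=1$, approximate $g$ in $L^1$ by $g_n\in L^2$. The corresponding solutions $y_n$ satisfy the identity and tend to $y$ in $C([0,T];L^1)$. The dissipation equals $\e\iQ|\nabla\Psi(y_n)|^2$ with $\Psi'=\sqrt{\Phi''}$, so it is lower semicontinuous.
\end{proof}

\section{A critical blow-up criterion}\label{sec-crit}

In this section we prove Theorem \ref{thm-crit}. Put $R(t)=1+\|\vr(t)\|_\infty$ and suppose that
\begin{equation}\label{hyp}
T_*<\infty,\qquad\int_0^{T_*}R^s\,{\rm d}t<\infty .
\end{equation}
We shall show that $\vr$ is bounded, which contradicts Theorem \ref{thm-known}. Constants may depend on the data, on $T_*$ and on the integral in \eqref{hyp}. They are uniform as time approaches $T_*$.

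By \eqref{cond-s} we can fix $\alpha\in(2,\infty)$ such that
\begin{equation}\label{alpha}
\frac1s<1-\frac2\alpha<\frac1{\g_*},\qquad\text{and then}\qquad m:=1+\frac{\alpha(s-1)}2>s+1 .
\end{equation}
We write $p=p(\vr)$, $\Sigma=\PP-p\II$ and $\dot\phi=\pt\phi+\vu\cdot\nabla\phi$. Then
\begin{equation}\label{mom}
\vr(\dot\vu-\ff)+\LL\vu=\Div\Sigma,\qquad\dot p+\g p\Div\vu=0 .
\end{equation}
Since $s\ge\g$, we have $p\le a(1+\vr^s)$ and $\|p\|_\infty\le aR^s$.

\subsection{A priori estimates}

The integrals of $\vr$ and $\eta$ are conserved, so \eqref{energy} and Gronwall's inequality give $\nabla\vu\in L^2((0,T_*)\times\Omega)$. We collect the polymer unknowns in the vector $y=(\eta,\TT)$. Equations \eqref{eq3}--\eqref{eq4} become
\begin{equation}\label{eq-y}
\pt y+\Div(\vu\,y)-\e\Delta y=B(\nabla\vu)y,\qquad\partial_{\bf n}y=0,
\end{equation}
where the matrix $B$ is an affine function of its argument. Let $r\ge2$, multiply by $|y|^{r-2}y$ and set $\phi=|y|^{r/2}$. By \eqref{GN},
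\[
\ddt\|\phi\|_2^2+c\|\nabla\phi\|_2^2\le C\iO(1+|\nabla\vu|)\phi^2\le\frac c2\|\nabla\phi\|_2^2+C(1+\|\nabla\vu\|_2^2)\|\phi\|_2^2 .
\]
We recover in this way a bound from \cite{LZ}:
\begin{equation}\label{y-Lr}
\sup_{t<T_*}\big(\|y(t)\|_r+\|\PP(t)\|_r\big)\le C_r\qquad\text{for all }r<\infty .
\end{equation}

\subsection{Estimates for $\vr|\vu|^\alpha$}

Fix $T<T_*$ and define
\[
X=\iO\vr|\vu|^\alpha,\qquad D=\iO|\vu|^{\alpha-2}|\nabla\vu|^2,\qquad Z=1+\sup_{t\le T}\,\sup_{h>0}\,h^m|\{\vr(t)>h\}| .
\]
The number $Z$ is finite by \eqref{strong}. Sobolev's inequality for $|\vu|^{\alpha/2}\in W^{1,2}_0$ gives
\begin{equation}\label{u-D}
\|\vu\|_r^\alpha\le C_rD\qquad\text{for all }r<\infty .
\end{equation}
Moments of the velocity were used in \cite{Ho,SZ,LZ}. What matters here is that the following estimate is linear in $Z$.

\begin{lemma}\label{lem-X}
With $C$ independent of $T$, we have $\sup_{t\le T}X(t)+\int_0^TD\,{\rm d}t\le CZ$.
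\end{lemma}

\begin{proof}
Multiply the momentum equation by $|\vu|^{\alpha-2}\vu$. Lemma \ref{lem-diss} and Young's inequality give
\[
X'+cD\le C\iO(1+|\PP|^2+\vr^{2s})|\vu|^{\alpha-2}+C(1+X).
\]
By \eqref{y-Lr} and \eqref{u-D}, $\iO(1+|\PP|^2)|\vu|^{\alpha-2}\le CD^{1-2/\alpha}$, which is absorbed up to a constant. Next, $\vr^{s-1}|\vu|^{\alpha-2}\le|\vu|^\alpha+\vr^{m-1}$, and therefore
\[
\iO\vr^{2s}|\vu|^{\alpha-2}\le R^sX+(s+m)\int_0^Rh^{s+m-1}|\{\vr>h\}|\,{\rm d}h\le CR^s(X+Z).
\]
Thus $X'+cD\le CR^s(X+Z)$, and we conclude by \eqref{hyp} and Gronwall's inequality.
\end{proof}

\subsection{Level sets of the density}

We now bound $Z$. In domains without boundary, the density is commonly estimated by transporting $(\mu+\nu)\log\vr+\Delta^{-1}\Div(\vr\vu)$ along particle paths \cite{Li,De}. We replace the second term by $\Div\RR(\vr\vu)$, and we let the length $\ell$ depend on the density level under consideration. A small $\ell$ makes this term small, at the cost of a new term $\ell^{-2}\Div\RR\vu$. That term acts only for a short time, because of \eqref{hyp}.

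\begin{proposition}\label{prop-level}
The quantity $Z$ is bounded independently of $T<T_*$. In particular,
\begin{equation}\label{level-concl}
\sup_{t<T_*}\|\vr(t)\|_{s+1}+\int_0^{T_*}D\,{\rm d}t\le C .
\end{equation}
\end{proposition}

\begin{proof}
All constants in this proof are independent of $T$ and of the parameters $\kappa$, $h_0$, $h$, $\ell$ introduced below.

\medskip\noindent{\it Step 1: weak Lebesgue bounds.}
We say that a function $\phi$ on $[0,T]\times\Omega$ has \emph{degree} $\theta>0$ if, uniformly in time,
\[
|\{|\phi|>z^\theta\}|\le CZz^{-m}\qquad\text{for all }z>0 .
\]
Equivalently, $\|\phi\|_{L^{m/\theta,\infty}(\Omega)}\le CZ^{\theta/m}$. Degrees add under products, and $|\phi|^r$ has degree $r\theta$. By real interpolation, a linear operator that is bounded on every $L^r$, $1<r<\infty$, preserves each degree $\theta<m$.

The density has degree $1$. By Lemma \ref{lem-X}, $\vr|\vu|^\alpha$ has degree $m$. Since $(m-1)/\alpha=(s-1)/2$, it follows that
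\[
\vr\vu\ \text{ has degree }\ b:=\frac{s+1}2,\qquad\vr\vu\otimes\vu\ \text{ has degree }\ s .
\]
By \eqref{y-Lr} and $Z\ge1$, the functions $\Sigma$ and $\vr\ff$ also have degree $s$. Define
\[
\psi=\Div\RR(\vr\vu),\qquad g=\Div\RR\big(\Div(\Sigma-\vr\vu\otimes\vu)+\vr\ff\big).
\]
By \eqref{res} and Lemma \ref{lem-res}(ii),
\begin{equation}\label{degrees}
\ell^{-1}\psi\ \text{ and }\ \nabla\psi\ \text{ have degree } b,\qquad g\ \text{ has degree } s .
\end{equation}
Note that $1<b<s<m-1$. Adding $\ell^{-2}\vu$ to both sides of \eqref{eq2} and applying $\Div\RR$, we obtain
\begin{equation}\label{divu}
-\Div\vu=\pt\psi-g-\ell^{-2}\Div\RR\vu .
\end{equation}

\noindent{\it Step 2: particles that cross a level.}
Let $\kappa\in(0,1)$. By \eqref{hyp} there is $h_0>1+\|\vr_0\|_\infty$, depending on $\kappa$ but not on $T$, such that $\int_{\{R\ge h_0\}}R^s\,{\rm d}t\le\kappa^2$. Take $h\ge h_0$ and $t\le T$ for which $V=\{\vr(t)>eh\}$ is not empty. Let $t_0$ be the last time before $t$ at which $\|\vr\|_\infty=h$. Then $R\ge h$ on $[t_0,t]$, so
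\begin{equation}\label{short}
t-t_0\le\kappa^2h^{-s}.
\end{equation}
We choose $\ell=\kappa h^{-b}$.

By \eqref{strong}, $\vu$ generates a bi-Lipschitz flow of $\Omega$. Let $V_\tau$ be the set occupied at time $\tau$ by the particles that lie in $V$ at time $t$. The function $\sigma=\vr\mathbf 1_{V_\tau}$ solves the continuity equation with velocity $\vu$. Its mass $M$ is constant in time, and
\begin{equation}\label{mass}
h|V|\le M=\int_{\{\vr(t)>eh\}}\vr(t)\le CZh^{1-m}.
\end{equation}
If $\phi$ has degree $\theta<m-1$, then at each time
\begin{equation}\label{pair}
\iO\sigma|\phi|\le CZh^{1+\theta-m}.
\end{equation}
Indeed, $\Lambda=\max\{\vr,|\phi|^{1/\theta}\}$ has degree $1$, and the integral is at most $h^\theta M+\int_{\{\Lambda>h\}}\Lambda^{1+\theta}$.

Along the path of each of these particles, $\log\vr$ increases by at least $1$ between $t_0$ and $t$. Integrating over the particles with respect to mass gives
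\[
M\le-\int_{t_0}^t\!\iO\sigma\Div\vu .
\]
We insert \eqref{divu} and use $\psi\in W^{1,2}(0,T;W^{1,2})$ as a test function in the continuity equation for $\sigma$. This yields
\begin{equation}\label{three}
M\le\Big[\iO\sigma\psi\Big]_{t_0}^t-\int_{t_0}^t\!\iO\sigma(\vu\cdot\nabla\psi+g)-\ell^{-2}\int_{t_0}^t\!\iO\sigma\Div\RR\vu=:I_1+I_2+I_3 .
\end{equation}

\noindent{\it Step 3: the three terms.}
By \eqref{degrees} and \eqref{pair},
\[
|I_1|\le C\ell Zh^{1+b-m}=C\kappa Zh^{1-m}.
\]

Let $\alpha'=\alpha/(\alpha-1)$. The inequality $b\alpha'<m-1$ is equivalent to $\alpha>2s/(s-1)$, so it holds by \eqref{alpha}. H\"older's inequality, Lemma \ref{lem-X} and \eqref{pair} give
\[
\iO\sigma|\vu||\nabla\psi|\le X^{1/\alpha}\Big(\iO\sigma|\nabla\psi|^{\alpha'}\Big)^{1/\alpha'}\le CZh^{b-(m-1)/\alpha'}=CZh^{1+s-m}.
\]
The same bound holds for $\iO\sigma|g|$ by \eqref{pair}. Hence $|I_2|\le C\kappa^2Zh^{1-m}$ by \eqref{short}.

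For $I_3$, put $c_h=h^{(s-1)/2}$ and split $\vu=\vu^\flat+\vu^\sharp$, where $\vu^\flat=\vu\min\{1,c_h/|\vu|\}$. Then $|\vu^\flat|\le c_h$, $\vu^\sharp\in W^{1,2}_0$, and $|\nabla\vu^\sharp|\le C|\nabla\vu|\mathbf 1_{\{|\vu|>c_h\}}$. Parts (iii) and (i) of Lemma \ref{lem-res} give
\[
\ell^{-2}\|\nabla\RR\vu^\flat\|_\infty\le C\ell^{-1}c_h=C\kappa^{-1}h^s,\qquad
\ell^{-4}\|\nabla\RR\vu^\sharp\|_2^2\le Cc_h^{2-\alpha}D=Ch^{s-m}D .
\]
Moreover $\|\sigma\|_2^2=\iO\sigma\vr\le CZh^{2-m}$ by \eqref{pair}. Using \eqref{short}, \eqref{mass} and Lemma \ref{lem-X}, we find
\[
|I_3|\le C\kappa^{-1}h^s(t-t_0)M+C\Big(Zh^{2-m}\,h^{s-m}\,(t-t_0)\int_{t_0}^tD\Big)^{1/2}\le C\kappa Zh^{1-m}.
\]

\noindent{\it Step 4: conclusion.}
By \eqref{mass} and \eqref{three}, $h^m|\{\vr(t)>eh\}|\le C\kappa Z$ for all $h\ge h_0$ and $t\le T$. Therefore
\[
Z\le1+(eh_0)^m|\Omega|+C\kappa Z .
\]
We fix $\kappa$ with $C\kappa\le1/2$. This fixes $h_0$ and bounds $Z$. Since $m>s+1$, \eqref{level-concl} follows from this bound and Lemma \ref{lem-X}.
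\end{proof}

\subsection{Estimates for $\nabla\vu$}

We use the decomposition of \cite{SWZ,SZ,LZ}:
\[
\vv=\LL^{-1}\Div\Sigma,\qquad\vw=\vu-\vv,\qquad\LL\vw=-\vr(\dot\vu-\ff).
\]
Put $A=\|\sqrt\vr\,(\dot\vu-\ff)\|_2$. By \eqref{lame} and \eqref{y-Lr},
\begin{equation}\label{vw}
\|\vw\|_{W^{2,2}}^2\le CRA^2,\qquad\|\nabla\vv\|_r\le C_r(1+\|p\|_r)\quad(1<r<\infty).
\end{equation}

\begin{proposition}\label{prop-H1}
Let $J=A^2+\|\pt y\|_2^2+\|\Delta y\|_2^2$. Then
\[
\sup_{t<T_*}\big(\|\nabla\vw\|_2+\|\nabla\vu\|_2+\|y\|_\infty\big)+\int_0^{T_*}J\,{\rm d}t\le C .
\]
\end{proposition}

\begin{proof}
Set $\Theta=(1+|\vu|+|y|)(1+|\nabla\vu|+p+|\nabla y|)$. Multiplying the equation for $\vw$ by $\pt\vw=(\dot\vu-\ff)+\ff-\vu\cdot\nabla\vu-\pt\vv$, we get
\begin{equation}\label{w1}
\ddt\langle\LL\vw,\vw\rangle+A^2\le CR\|\Theta\|_2^2+C\iO\vr|\pt\vv|^2 .
\end{equation}
By \eqref{mom}, $\pt\vv=\vv_1+\vv_2$, where
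\[
\vv_1=\LL^{-1}\nabla\Div(p\vu),\qquad\vv_2=\LL^{-1}\Div\big((\g-1)p\Div\vu\,\II+\pt\PP\big).
\]
Since $\vu$ vanishes on $\partial\Omega$, we have $\iO\vv_1\cdot\vg=\iO p\vu\cdot\nabla\Div\LL^{-1}\vg$ for $\vg\in L^2$. Hence $\|\vv_1\|_2\le C\|p\vu\|_2$, and $\iO\vr|\vv_1|^2\le CR\|\Theta\|_2^2$.

Let $n=2(s+1)/s>2$ and $1/r=1/2+1/n$, so that $W^{1,r}\subset L^n$. By \eqref{level-concl}, $\|p\|_n^2\le\|p\|_\infty\|p\|_{n/2}\le CR^s$. By \eqref{y-Lr}, $\|\pt\PP\|_r\le C\|\pt y\|_2$. Thus
\begin{equation}\label{w2}
\iO\vr|\vv_2|^2\le\|\vr\|_{s+1}\|\vv_2\|_n^2\le CR^s\|\nabla\vu\|_2^2+C\|\pt y\|_2^2 .
\end{equation}
The equations for $y$ and $p$ give
\begin{equation}\label{w3}
\begin{gathered}
\e\ddt\|\nabla y\|_2^2+\|\pt y\|_2^2+\e^2\|\Delta y\|_2^2=\|\pt y-\e\Delta y\|_2^2\le C\|\Theta\|_2^2,\\
\ddt\|p\|_2^2=-(2\g-1)\iO p^2\Div\vu\le CR^s\|p\|_2\|\nabla\vu\|_2 .
\end{gathered}
\end{equation}
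Let $Y=1+\langle\LL\vw,\vw\rangle+\|p\|_2^2+K\|\nabla y\|_2^2$, where $K$ is large enough to absorb the last term of \eqref{w2}. We have $\|\nabla\vu\|_2^2\le CY$ by \eqref{vw}. Adding \eqref{w1}--\eqref{w3} with these weights gives
\begin{equation}\label{w4}
Y'+cJ\le CR^sY+CR\|\Theta\|_2^2 .
\end{equation}

Put $\theta=\frac12\big(1-\frac1s-\frac2\alpha\big)$, which is positive by \eqref{alpha}. We estimate the first factor of $\Theta$ in $L^{2/\theta}$, using \eqref{y-Lr} and \eqref{u-D}. We estimate the second factor in $L^{2/(1-\theta)}$, using \eqref{GN}, \eqref{vw}, the Neumann estimate $\|\nabla y\|_{W^{1,2}}\le C\|\Delta y\|_2$, and $\|p\|_{2/(1-\theta)}\le\|p\|_2^{1-\theta}\|p\|_\infty^\theta$. The result is
\begin{align*}
R\|\Theta\|_2^2&\le CR\,(1+D)^{2/\alpha}\,Y^{1-\theta}(RJ+R^{2s})^\theta\\
&\le C(R^s)^{\frac1s+\theta}(1+D)^{2/\alpha}\,Y^{1-\theta}(J+R^s)^\theta\le C\big[(R^s+D)Y\big]^{1-\theta}(J+R^s)^\theta,
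\end{align*}
because $\frac1s+\theta+\frac2\alpha=1-\theta$. By Young's inequality, \eqref{w4} becomes
\[
Y'+\tfrac c2J\le C(R^s+D)Y .
\]
The coefficient is integrable by \eqref{hyp} and \eqref{level-concl}. Hence $Y$ is bounded and $J\in L^1(0,T_*)$.

It remains to bound $y$. We now know that $\vu\,y\in L^\infty(0,T_*;L^4)$ and $B(\nabla\vu)y\in L^\infty(0,T_*;L^{3/2})$. On bounded time intervals, the Neumann heat semigroup satisfies
\[
\|e^{t\e\Delta}\Div\vg\|_\infty\le Ct^{-3/4}\|\vg\|_4,\qquad\|e^{t\e\Delta}g\|_\infty\le Ct^{-2/3}\|g\|_{3/2},
\]
where $\vg$ vanishes on $\partial\Omega$. Duhamel's formula for \eqref{eq-y} gives $\|y\|_\infty\le C$.
\end{proof}

\subsection{End of the proof}

We first estimate $\dot\vu$ by Hoff's method \cite{Ho}. With $\Pi=\mu\nabla\vu+\nu\Div\vu\,\II+\Sigma$, the momentum equation reads $\vr\dot\vu=\Div\Pi+\vr\ff$. We apply $\pt+\partial_k(u_k\,\cdot)$ to it and use the identities
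\[
\pt\partial_j\Pi_{ij}+\partial_k(u_k\partial_j\Pi_{ij})=\partial_j\big(\dot\Pi_{ij}+\Pi_{ij}\Div\vu-\Pi_{ik}\partial_ku_j\big),\qquad(\pt+\vu\cdot\nabla)\nabla\vu=\nabla\dot\vu-(\nabla\vu)^2 .
\]
Since $y$ is bounded, \eqref{mom} and \eqref{eq-y} lead to
\[
\pt(\vr\dot\vu)+\partial_k(\vr u_k\dot\vu)+\LL\dot\vu=\Div F+\vr\dot\ff,\qquad|F|\le C\big(1+|\nabla\vu|^2+p^2+|\Delta y|\big),
\]
in the sense of distributions. For $T<T_*$ we have $\dot\vu\in L^2(0,T;W^{1,2}_0)$, $F\in L^2((0,T)\times\Omega)$ and $\pt\vr\in L^\infty(0,T;L^6)$. Mollification in time therefore justifies testing with $\dot\vu$.

By \eqref{level-concl} and Proposition \ref{prop-H1}, $\vr(1+|\vu|)$ is bounded in $L^r$ for some $r>2$. Hence $|\iO\vr\dot\ff\cdot\dot\vu|\le C\|\nabla_{t,x}\ff\|_2\|\nabla\dot\vu\|_2$. Also, $\ddt\iO p^3=-(3\g-1)\iO p^3\Div\vu$. Thus $W=1+\iO(\vr|\dot\vu|^2+p^3)$ satisfies
\[
W'+\mu\|\nabla\dot\vu\|_2^2\le C\big(1+\|\nabla\vu\|_4^4+\|p\|_4^4+J+\|\nabla_{t,x}\ff\|_2^2\big).
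\]
We have $\|p\|_4^4\le CR^sW$. By \eqref{GN}, \eqref{vw} and Proposition \ref{prop-H1},
\[
\|\nabla\vu\|_4^4\le C(RA^2+1+\|p\|_4^4)\le CR^sW .
\]
Gronwall's inequality, started at a time $T_1\in(0,T_*)$ with $W(T_1)<\infty$, gives
\begin{equation}\label{udot}
\vr\in L^\infty(T_1,T_*;L^{3\g}),\qquad\dot\vu\in L^2(T_1,T_*;W^{1,2}_0).
\end{equation}

Now write
\[
\vu=-\LL^{-1}\nabla p+\LL^{-1}\big(\Div\PP-\vr(\dot\vu-\ff)\big).
\]
Since $3\g>3$, \eqref{udot} shows that the $W^{2,3}$ norm of the second term is at most
\[
\zeta:=C(1+\|\Delta y\|_2+\|\nabla\dot\vu\|_2)\in L^2(T_1,T_*).
\]
Let $N=e+\|p\|_{W^{1,3}}$. Lemma \ref{lem-lame} gives $\|\nabla\vu\|_\infty\le C(\zeta+R^s\log N)$ and $\|\nabla^2\vu\|_3\le C(\zeta+N)$. We differentiate the pressure equation in $x$ and use $\|p\|_\infty\le C\min\{N,R^s\}$ to obtain
\[
N'\le C\|\nabla\vu\|_\infty N+C\|p\|_\infty\|\nabla^2\vu\|_3\le C(\zeta+R^s)\,N\log N .
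\]
By \eqref{hyp}, $N$ is bounded on $(T_1,T_*)$. Hence $\vr$ is bounded in $(0,T_*)\times\Omega$, contrary to Theorem \ref{thm-known}. This proves Theorem \ref{thm-crit}.

\section{Relative entropy}\label{sec-rel}

From now on, $(\vr,\vu,\eta,\TT)$ is a finite energy weak solution with data \eqref{data}, and $(\tvr,\tvu,\tilde\eta,\tilde\TT)$ is the strong solution with the same data. We work on an interval $[0,T]$ with $T<T_*$ on which both exist. Constants may depend on both solutions.

The relative entropy method of \cite{FJN,LZ} uses $H'(\tvr)$ and $G'(\tilde\eta)$ as test functions. These may be singular where $\tvr$ or $\tilde\eta$ vanishes, and we shall use neither. Instead we remove the polymer energy and the low-density part of $H$ from \eqref{energy} by means of exact identities.

\subsection{A reduced energy inequality}

If $\Phi$ is as in Lemma \ref{lem-chain}, $\vu\in W^{1,2}_0$ and $y\in W^{1,3/2}$, then integration by parts gives
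\begin{equation}\label{transport}
\iO\Phi'(y)\cdot\Div(\vu\,y)=\iO\big(y\cdot\Phi'(y)-\Phi(y)\big)\Div\vu .
\end{equation}
We shall use the functions $\Phi_n(y)=n^2\big(\sqrt{1+|y|^2/n^2}-1\big)$, which increase to $|y|^2/2$. They satisfy
\[
|\Phi_n'(y)|\le|y|,\qquad0\le y\cdot\Phi_n'(y)-\Phi_n(y)\le\min\{|y|,n\}^2\le3\Phi_n(y).
\]
Moreover $\Phi_n''\ge\frac13$ for $|y|\le n$, and $\Phi_n''$ tends to the identity pointwise.

\begin{lemma}\label{lem-red}
We have $\eta\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$, and for a.e.\ $t$
\begin{equation}\label{red}
\Big[\iO\tfrac12\vr|\vu|^2+H(\vr)\Big]_0^t+\int_0^t\langle\LL\vu,\vu\rangle\le\iQ(\vr\ff\cdot\vu-\PP:\nabla\vu).
\end{equation}
Moreover, for $b$ as in Definition \ref{def-weak}, $\phi\in W^{1,6}((0,T)\times\Omega)$ and a.e.\ $t$,
\begin{equation}\label{renorm}
\Big[\iO b(\vr)\phi\Big]_0^t=\iQ\Big(b(\vr)(\pt\phi+\vu\cdot\nabla\phi)+\big(b(\vr)-\vr b'(\vr)\big)\phi\Div\vu\Big).
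\end{equation}
\end{lemma}

\begin{proof}
The first assertion needs proof only for $\de=0$. In that case $\sqrt\eta\in L^4((0,T)\times\Omega)$ by \eqref{GN}. Trudinger's inequality and the elementary bound $z_1z_2\le z_1\log(1+z_1)+e^{z_2}$ give $\iO\eta|\vu|^2\le C\|\nabla\vu\|_2^2$. Hence
\[
\Div(\eta\vu)=\eta\Div\vu+2\sqrt\eta\,\vu\cdot\nabla\sqrt\eta\in L^1((0,T)\times\Omega).
\]
We apply Lemma \ref{lem-chain} and \eqref{transport} with $\Phi_n$. For $\eta_n=\min\{\eta,n\}$ this gives
\[
\|\eta_n(t)\|_2^2+\e\int_0^t\|\nabla\eta_n\|_2^2\le C+C\int_0^t\|\nabla\vu\|_2\|\eta_n\|_4^2 .
\]
By \eqref{GN} and Gronwall's inequality, $\eta_n$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$ uniformly in $n$. The first assertion follows.

The equality in Lemma \ref{lem-chain} is now available for $\eta$, for any $\de\ge0$. Take $0\le\omega_n\in C_c(0,\infty)$ increasing to $1$. Let $G_n$ satisfy $G_n''=\omega_nG''$ and agree with $G$ to first order at $1$. On $[0,\infty)$ we have $G_n\to G$ and $zG_n'-G_n\to q$, and both sequences are bounded in absolute value by $C(1+z^2)$. Using \eqref{transport} and dominated and monotone convergence, we obtain
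\[
\Big[\iO G(\eta)\Big]_0^t+\iQ\big(4\e kL|\nabla\sqrt\eta|^2+2\e\de|\nabla\eta|^2\big)=-\iQ q(\eta)\Div\vu .
\]
Testing \eqref{eq4} with $\II/2$ gives
\[
\Big[\iO\tfrac12\tr\TT\Big]_0^t+\iQ\frac{\tr\TT}{4\lambda}=\iQ\Big(\frac{k\eta}{2\lambda}+\TT:\nabla\vu\Big).
\]
Subtracting these two identities from \eqref{energy} proves \eqref{red}.

By weak continuity,
\[
\iO\tfrac12\vr|\vu|^2(t)\ge\iO\big(\vr\vu(t)\cdot\vu_0-\tfrac12\vr(t)|\vu_0|^2\big)\to\iO\tfrac12\vr_0|\vu_0|^2\qquad\text{as }t\to0 .
\]
So \eqref{red} gives $\limsup\|\vr(t)\|_\g\le\|\vr_0\|_\g$ as $t\to0$ outside a null set. By uniform convexity, $\vr(t)\to\vr_0$ strongly in $L^\g$ along these times. The renormalized equation therefore holds with initial value $b(\vr_0)$. It extends to test functions that do not vanish on $\partial\Omega$, because $b$ is bounded and $|\vu|/{\rm dist}(\cdot,\partial\Omega)\in L^2$ by Hardy's inequality. Then \eqref{renorm} follows by density.
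\end{proof}

\subsection{The relative entropy inequality}

Let $\bar\vr=1+\sup_{[0,T]\times\Omega}\tvr$. Fix a nondecreasing $\chi\in C^1[0,\infty)$ that is the identity on $[0,\bar\vr]$ and is constant for large arguments. Define
\[
H_+(\vr)=\big(H(\vr)-H(\bar\vr)-H'(\bar\vr)(\vr-\bar\vr)\big)\mathbf 1_{\{\vr>\bar\vr\}},\qquad
p_-(\vr)=p(\min\{\vr,\bar\vr\}),\qquad p_+=p-p_- .
\]
With $\vU=\vu-\tvu$, $\xi=\chi(\vr)-\tvr$ and $z=(\eta-\tilde\eta,\TT-\tilde\TT)$, our relative entropy is
\[
\EE=\iO\Big(\tfrac12\vr|\vU|^2+H_+(\vr)+\xi^2+\tfrac12|z|^2\Big)\in L^\infty(0,T).
\]
The term $\xi^2$ is a truncated form of the direct estimate of $\vr-\tvr$ used by Germain \cite{Ge}. The function $\xi$ is bounded. It equals $\vr-\tvr$ where $\vr\le\bar\vr$, and it is at least $1$ elsewhere. Consequently,
\begin{equation}\label{coerc}
|p_-(\vr)-p(\tvr)|+|\chi(\vr)-\vr\chi'(\vr)|\le C|\xi|,\qquad p_+(\vr)+\vr^\g\mathbf 1_{\{\vr>\bar\vr\}}\le C\big(H_+(\vr)+\xi^2\big).
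\end{equation}

\begin{proposition}\label{prop-rel}
Let $\mathbf a=\pt\tvu+\tvu\cdot\nabla\tvu-\ff$ and $\tilde\PP=\tilde\TT-q(\tilde\eta)\II$. For a.e.\ $t\in(0,T)$,
\begin{equation}\label{rel}
\iO\Big(\tfrac12\vr|\vU|^2+H_+(\vr)+\xi^2\Big)(t)+\int_0^t\langle\LL\vU,\vU\rangle\le\int_0^t(Q_1+Q_2+Q_3+Q_4),
\end{equation}
where
\begin{align*}
Q_1&=\iO\Big(\big(p_-(\vr)-p(\tvr)\big)\Div\vU-p_+(\vr)\Div\tvu-\vr\,\vU\cdot(\vU\cdot\nabla\tvu)\Big),\\
Q_2&=-\iO(\vr-\tvr)\,\mathbf a\cdot\vU,\qquad\qquad Q_3=-\iO(\PP-\tilde\PP):\nabla\vU,\\
Q_4&=\iO\Big(\big[2\xi\big(\chi(\vr)-\vr\chi'(\vr)\big)-\xi^2\big]\Div\vu-2\xi\Div(\tvr\vU)\Big).
\end{align*}
\end{proposition}

\begin{proof}
The function $b(\vr)=H(\vr)-H_+(\vr)-H'(\bar\vr)\vr$ is $C^1$, is constant for $\vr\ge\bar\vr$, and satisfies $\vr b'-b=p_-$. We use \eqref{renorm} with $\phi=1$, conservation of mass, and \eqref{red} to get
\begin{equation}\label{r1}
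\Big[\iO\tfrac12\vr|\vu|^2+H_+(\vr)\Big]_0^t+\int_0^t\langle\LL\vu,\vu\rangle\le\iQ\big(\vr\ff\cdot\vu-\PP:\nabla\vu+p_-(\vr)\Div\vu\big).
\end{equation}
By \eqref{strong}, $\tvu\in L^2(0,T;W^{1,\infty})$ vanishes on $\partial\Omega$, and $\pt\tvu\in L^2(0,T;L^r)$ for all $r<\infty$. After cutting off and mollifying, we may thus test \eqref{eq2} with $\tvu$ and \eqref{eq1} with $|\tvu|^2/2$. The difference of the two identities is
\begin{equation}\label{r2}
\begin{aligned}
&\Big[\iO\vr\vu\cdot\tvu-\tfrac12\vr|\tvu|^2\Big]_0^t+\int_0^t\langle\LL\vu,\tvu\rangle\\
&\qquad=\iQ\Big(\vr\vU\cdot(\pt\tvu+\vu\cdot\nabla\tvu)+p(\vr)\Div\tvu-\PP:\nabla\tvu+\vr\ff\cdot\tvu\Big).
\end{aligned}
\end{equation}
The momentum equation of the strong solution, multiplied by $\vU$, gives
\begin{equation}\label{r3}
\langle\LL\tvu,\vU\rangle=\iO\big(-\tvr\,\mathbf a\cdot\vU+p(\tvr)\Div\vU-\tilde\PP:\nabla\vU\big).
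\end{equation}
We subtract \eqref{r2} and the time integral of \eqref{r3} from \eqref{r1}. Since $H_+(\vr_0)=0$, the initial terms cancel, and we obtain \eqref{rel} without $\xi^2$ and $Q_4$.

Next we use \eqref{renorm} with $(b,\phi)=(\chi^2,1)$ and $(b,\phi)=(\chi,\tvr)$, together with the equation for $\tvr$. Writing $\chi$ for $\chi(\vr)$, we get
\begin{gather*}
\Big[\iO\chi^2\Big]_0^t=\iQ(\chi^2-2\vr\chi\chi')\Div\vu,\qquad\Big[\iO\tvr^2\Big]_0^t=-\iQ\tvr^2\Div\tvu,\\
\Big[\iO\chi\tvr\Big]_0^t=\iQ\Big(\chi\,(\vU\cdot\nabla\tvr-\tvr\Div\tvu)+(\chi-\vr\chi')\tvr\Div\vu\Big).
\end{gather*}
Since $\iO\Div(\tvr^2\vU)=0$, these combine to $\iO\xi^2(t)=\int_0^tQ_4$. This completes the proof.
\end{proof}

\section{Weak-strong uniqueness}\label{sec-ws}

We now prove Theorem \ref{thm-ws}. Below, $\zeta$ denotes a nonnegative function in $L^1(0,T)$ that may change between occurrences.

\subsection{Estimate for the remainder}

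We have $\|\Div(\tvr\vU)\|_2\le C\|\nabla\vU\|_2$, because $\tvr$ is bounded in $W^{1,6}$. Writing $\Div\vu=\Div\tvu+\Div\vU$, and using \eqref{coerc} and the boundedness of $\xi$, we obtain
\[
Q_1+Q_4\le C\|\nabla\tvu\|_\infty\,\EE+C\EE^{1/2}\|\nabla\vU\|_2 .
\]
Let $r=\min\{\g,2\}$ and $r'=r/(r-1)$. By \eqref{coerc} and the boundedness of $\EE$,
\[
\|\vr-\tvr\|_r\le C\|\xi\|_2+\|\vr\mathbf 1_{\{\vr>\bar\vr\}}\|_r\le C(\EE^{1/2}+\EE^{1/r})\le C\EE^{1/2}.
\]
Hence
\[
Q_2\le\|\vr-\tvr\|_r\|\mathbf a\|_{2r'}\|\vU\|_{2r'}\le C\|\mathbf a\|_{2r'}\,\EE^{1/2}\|\nabla\vU\|_2,
\]
and $\|\mathbf a\|_{2r'}\in L^2(0,T)$ by \eqref{strong}. Finally, $|\PP-\tilde\PP|\le C(|z|+|z|^2)$ because $\tilde\eta$ is bounded. So \eqref{GN} gives
\[
Q_3\le C(1+\|z\|_{W^{1,2}})\,\EE^{1/2}\|\nabla\vU\|_2,
\]
and $\|z\|_{W^{1,2}}\in L^2(0,T)$ by Lemma \ref{lem-red} and Definition \ref{def-weak}. Young's inequality now yields
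\begin{equation}\label{rem}
Q_1+Q_2+Q_3+Q_4\le\zeta\EE+\frac\mu4\|\nabla\vU\|_2^2 .
\end{equation}

\subsection{End of the proof}

Put $\tilde y=(\tilde\eta,\tilde\TT)$. By \eqref{eq-y}, $z$ solves the Neumann problem
\[
\pt z-\e\Delta z=-\Div(\vu\,z)+B(\nabla\vu)z+g,\qquad z(0)=0,
\]
where $g=(B(\nabla\vu)-B(\nabla\tvu))\tilde y-\Div(\vU\,\tilde y)$. Since $\tilde y$ is bounded in $W^{2,2}$, we have $\|g\|_2\le C\|\nabla\vU\|_2$. The whole right-hand side is integrable. We apply Lemma \ref{lem-chain} and \eqref{transport} with $\Phi_n$, and let $n\to\infty$ using Fatou's lemma:
\[
\tfrac12\|z(t)\|_2^2+\e\int_0^t\|\nabla z\|_2^2\le C\int_0^t\Big((1+\|\nabla\vu\|_2)\|z\|_4^2+\|\nabla\vU\|_2\|z\|_2\Big).
\]
By \eqref{GN} and Young's inequality, it follows that
\[
\tfrac12\|z(t)\|_2^2\le\int_0^t\Big(\zeta\EE+\frac\mu4\|\nabla\vU\|_2^2\Big).
\]
Together with \eqref{rel} and \eqref{rem}, this gives
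\[
\EE(t)+\frac\mu2\int_0^t\|\nabla\vU\|_2^2\le\int_0^t\zeta\EE\qquad\text{for a.e. }t\in(0,T).
\]
By Gronwall's inequality, $\EE=0$ and $\nabla\vU=0$. Thus $\vu=\tvu$, also on the vacuum set, and $(\eta,\TT)=(\tilde\eta,\tilde\TT)$. The equality $\xi=0$ forces $\vr\le\bar\vr$, and then $\vr=\tvr$. As $T<T_*$ was arbitrary within the interval of existence of the weak solution, Theorem \ref{thm-ws} is proved.

\subsection{Conditional regularity}

Let the weak solution and the time $T$ be as in Theorem \ref{thm-reg}, and suppose that $T_*\le T$. By Theorem \ref{thm-ws}, $\tvr=\vr$ on $(0,T_*)$, so $\tvr\in L^s(0,T_*;L^\infty)$. This contradicts Theorem \ref{thm-crit}. Hence $T<T_*$, and Theorem \ref{thm-ws} identifies the weak solution with the strong one on $[0,T]$. This proves Theorem \ref{thm-reg}.

\end{document}
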